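\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pa}{p_{\mathrm a}}
\newcommand{\pr}{p_{\mathrm r}}
\newcommand{\qf}{q_{\mathrm f}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{Kahn--Kalai theorems for down-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kahn--Kalai conjecture, now the Park--Pham theorem, has no literal analogue for down-sets: in examples of Gunby--He--Narayanan and Warnke, the expectation threshold is polynomially larger than the threshold. We show what the expectation threshold measures instead. For every down-set on $N$ elements it agrees, up to a factor $O(\log^2N)$, with the largest density at which a binomial random set can be moved into the down-set by a small and evenly spread deletion. We also prove that the exact counterpart of the Park--Pham bound for down-sets has $\sqrt\ell$ in place of $\log\ell$, and that a single logarithm suffices for a robust version of the threshold. These two bounds are best possible.
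\end{abstract}

\section{Introduction}
For an up-set, first moment calculations locate the threshold up to a logarithmic factor. This was conjectured by Kahn and Kalai~\cite{KK} and proved by Park and Pham~\cite{PP}, after Frankston, Kahn, Narayanan and Park~\cite{FKNP} had settled Talagrand's fractional version~\cite{T}.

Down-sets behave differently. Gunby, He and Narayanan~\cite{GHN} found that the (fractional) expectation threshold of triangle-free graphs exceeds the threshold by a polynomial factor. Warnke~\cite{W} extended this to $F$-free graphs, for every $F$ that has a vertex of degree at least two. Both proofs use the alteration method, in the forms due to Erd\H{o}s~\cite{E} and Krivelevich~\cite{K}, respectively. One deletes edges from a random graph until it is $F$-free, and checks that any given edge set is very unlikely to lose a large share of its random edges. These examples leave two general questions. What does the expectation threshold of a down-set say about random sets? And how far from the threshold can it be?

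In this note we answer both questions for arbitrary down-sets. The answer to the first is that the alteration method is always optimal, up to a polylogarithmic factor. Let $X_p$ contain each element of a finite set $X$ independently with probability $p$. The \emph{alteration threshold} $\pa(\cF)$ of a down-set $\cF\subseteq2^X$ is the supremum of those $p\in[0,1]$ for which there is a random set $R\subseteq X_p$, arbitrarily coupled with $X_p$, such that $X_p\setminus R\in\cF$ always holds and
\begin{equation}\label{eq:alt}
\E 2^{|R\cap T|}\le 2e^{p|T|/4}\qquad\text{for all }T\subseteq X.
\end{equation}
Up to the factor two, \eqref{eq:alt} asks that the deleted set obeys the usual exponential moment bound for~$X_{p/4}$. We write $\pc$, $q$ and $\qf$ for the threshold, the expectation threshold and the fractional expectation threshold; their definitions are recalled below.

\begin{theorem}[Main result]\label{thm:main}
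There is a constant $K$ such that every down-set $\cF\subseteq 2^X$ satisfies
\[
\pa(\cF)/9\le\qf(\cF)\le q(\cF)\le K\pa(\cF)\log^2|X|.
\]
\end{theorem}

The content of Theorem~\ref{thm:main} is the last inequality: whenever no alteration exists, there is a first moment certificate. In particular, local resilience of a random graph is always explained by a union bound.

\begin{corollary}\label{cor:res}
There is a constant $K$ such that the following holds for $n\ge3$, $\alpha\in(0,1]$ and $\alpha np\ge3\log(4n)$. Let $\cP$ be a non-trivial increasing property of graphs on $[n]$. Suppose that, with probability at least $1/2$, the graph $G_{n,p}$ has $\cP$ after the deletion of any subgraph of maximum degree at most $\alpha np$. Then the down-set of graphs without $\cP$ has expectation threshold at most $K\alpha^{-1}p\log^2n$.
\end{corollary}

For the second question, let $\ell(\cF)$ be the largest size of $X\setminus I$ over the maximal members $I$ of $\cF$. Under complementation this is the parameter $\ell$ in the bound $\pc\le Kq\log\ell$ for up-sets~\cite{PP}.

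\begin{theorem}[Largest gap]\label{thm:sqrt}
There is a constant $K$ such that every down-set $\cF$ satisfies $q(\cF)\le K\sqrt{\ell(\cF)}\,\pc(\cF)$.
\end{theorem}

The logarithmic gap returns if we ask $X_p$ to leave the down-set by a margin. The \emph{robust threshold} $\pr(\cF)$ is the infimum of those $p$ for which there is a family $\cG\subseteq2^X$, with every member of $\cF$ contained in a member of $\cG$, such that
\begin{equation}\label{eq:rob}
\Pr\bigl(|X_p\setminus S|>\tfrac12p|X\setminus S|\text{ for all }S\in\cG\bigr)\ge1/2.
\end{equation}
There is no restriction on the size of $\cG$. With $0$ in place of $\frac12p|X\setminus S|$, this definition gives exactly~$\pc(\cF)$.

\begin{theorem}[Robust threshold]\label{thm:rob}
There is a constant $K$ such that every down-set $\cF$ satisfies $\pr(\cF)/16\le q(\cF)\le K\pr(\cF)\log(2/\pr(\cF))$.
\end{theorem}

\begin{remark}\label{rem:sharp}
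The upper bounds in Theorems~\ref{thm:sqrt} and~\ref{thm:rob} are best possible up to the value of $K$, and at least one logarithm is needed in Theorem~\ref{thm:main}. All of this remains true with $\qf$ in place of $q$; see Section~\ref{sec:conclusion}.
\end{remark}

An upper bound on $q(\cF)$ is a container theorem in the sense of~\cite{BMS,ST}. The closest earlier result that we know is due to Campos and Samotij~\cite[Theorem~B]{CS}, who construct containers for arbitrary down-sets; see also the recent work of Campos and Cheng~\cite{CC}. Their theorem yields $q(\cF)=O(p\log(1/p))$ for small $p$ when $\Pr(X_p\in\cF)\le e^{-\Omega(p|X|)}$. Our results must also handle obstructions that occupy a tiny part of $X$, such as the edges at one vertex. We keep the basic idea of the container method, which is to describe a large set missed by $I\in\cF$ with little information. The sets themselves come from ranking elements by conditional expectations. The proof of Theorem~\ref{thm:main} also uses a potential function in the style of Beck~\cite{B}, and borrows from Ferber, Krivelevich and Naves~\cite{FKN} the idea of exposing a random set first where it is most endangered.

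We now fix the terminology. Throughout, $N:=|X|\ge2$ and logarithms are natural. A \emph{down-set} is a family $\cF\subseteq2^X$, other than $\emptyset$ and $2^X$, that is closed under taking subsets. Its \emph{threshold} $\pc(\cF)$ is the $p$ with $\Pr(X_p\in\cF)=1/2$. The \emph{fractional expectation threshold} $\qf(\cF)$ is the least $p$ for which some \emph{certificate} $\lambda:2^X\to[0,\infty)$ satisfies
\[
\sum_{H}\lambda(H)(1-p)^{|H|}\le1/2
\qquad\text{and}\qquad
\sum_{H:\,H\cap I=\emptyset}\lambda(H)\ge1\quad\text{for all }I\in\cF.
\]
The \emph{expectation threshold} $q(\cF)$ is defined in the same way with $\lambda$ taking values in $\{0,1\}$. These are the definitions of~\cite{GHN,W}, written in terms of complements, and $0<\pc\le\qf\le q$. We use them through two observations.
\begin{itemize}
\item[(A)] If $q=q(\cF)$ and $\sum_{H\in\cH}e^{-q|H|}\le1/2$, then some $I\in\cF$ meets every $H\in\cH$. Otherwise $\cH$ would give a certificate at density $1-e^{-q}<q$.
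\item[(B)] If a random $I\in\cF$ satisfies $\Pr(I\cap H=\emptyset)<2e^{-u|H|}$ for all $H\subseteq X$, then $\qf(\cF)\ge1-e^{-u}$. Indeed, a certificate at a smaller density would give $1\le\sum_H\lambda(H)\Pr(I\cap H=\emptyset)<1$.
\end{itemize}
For a function $y$ on $X$ we write $y(A):=\sum_{x\in A}y(x)$. Ties in all rankings are broken by a fixed order on~$X$.

\subsection{Alteration Threshold: Polylogarithmic Gap}\label{sec:alt}
The lower bound in Theorem~\ref{thm:main} is the argument of~\cite{GHN,W} in abstract form. Suppose that $R$ satisfies~\eqref{eq:alt} and that $I:=X_p\setminus R\in\cF$. If $I$ misses $H$, then $|R\cap H|=|X_p\cap H|$. By Cauchy--Schwarz,
\[
\Pr(I\cap H=\emptyset)\le\E2^{(|R\cap H|-|X_p\cap H|)/2}
\le\Bigl(2e^{p|H|/4}(1-p/2)^{|H|}\Bigr)^{1/2}\le\sqrt2\,e^{-p|H|/8}.
\]
Hence (B) gives $\qf(\cF)\ge1-e^{-p/8}\ge p/9$. The upper bound is the case $\eps=1/4$ of the following lemma.

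\begin{lemma}[Main technical result]\label{lem:main}
There is a constant $c>0$ such that the following holds for every down-set $\cF\subseteq2^X$, every $\eps\in(0,1]$ and every $0<p\le c\eps q(\cF)/\log^2N$. There is a random set $R\subseteq X_p$ such that $X_p\setminus R\in\cF$ always holds and $\E2^{|R\cap T|}\le2e^{\eps p|T|}$ for all $T\subseteq X$.
\end{lemma}

This also gives Corollary~\ref{cor:res}. If its conclusion failed for a large constant $K$, then Lemma~\ref{lem:main} would apply to the graphs without $\cP$, with $\eps=\alpha/4$. A given vertex would have degree more than $\alpha np$ in $R$ with probability at most $2e^{\alpha np/4}2^{-\alpha np}<2e^{-\alpha np/3}\le1/(2n)$. So $R$ would have maximum degree at most $\alpha np$ with probability greater than $1/2$, contrary to the hypothesis.

To prove Lemma~\ref{lem:main} we expose $X_p$ one point at a time, and try to exchange each new point for an element of one fixed set $I\in\cF$. At each step there is a set of blocked points that cannot be exchanged. Using (A), we choose $I$ so that few points are blocked on average. The difficulty is that many points may become blocked in a short burst. The next lemma, which we prove first, allows us to announce all blocked points in advance and at a steady rate.

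In a rooted tree, a \emph{subtree at $v$} is a connected set of nodes whose node closest to the root is $v$. We write $u\preceq v$ if $u$ lies on the path from the root to $v$, endpoints included.

\begin{lemma}\label{lem:smooth}
Let $\beta\ge1$ and $r:=1+\log N$. Suppose that each node $v$ of a finite rooted tree carries a set $H_v\subseteq X$, and write $H(\tau):=\bigcup_{v\in\tau}H_v$. If $|H(\tau)|\le\beta|\tau|$ for every subtree $\tau$ at the root, then there are functions $\delta_v:X\to[0,1]$ such that, for every node $v$,
\begin{equation}\label{eq:smooth}
\delta_v(X)\le9\beta r
\qquad\text{and}\qquad
\sum_{u\preceq v}\delta_u(x)=1\quad\text{for all }x\in H_v.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(t):=e\beta t^{1-1/r}$ is increasing and concave, and $\min\{\beta t,N\}\le\psi(t)\le e\beta t$ for $t\ge1$. Call $y:X\to[0,1]$ \emph{safe at $v$} if $y(H(\tau))\le\psi(|\tau|)$ for every subtree $\tau$ at $v$. The constant function $1$ is safe at the root, and decreasing a function preserves safety.

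We claim that if $y$ is safe at $u$, and $v$ is a child of $u$, then some $\tilde y\le y$ with $(y-\tilde y)(X)\le2e\beta r$ is safe at $v$. We may assume that $y$ is not safe at $v$. Let $\tau$ be a smallest subtree at $v$ with $y(H(\tau))>\psi(|\tau|)$, and set $a:=|\tau|$ and $\theta:=\min\{1,r/a\}$. We obtain $\tilde y$ by multiplying $y$ by $1-\theta$ on $H(\tau)$. Since $\tau\cup\{u\}$ is a subtree at $u$, the mass removed is at most $\theta\psi(a+1)\le2e\beta r$.

Let $\sigma$ be a subtree at $v$ with $k$ nodes. If $k<a$, then $\tilde y(H(\sigma))\le\psi(k)$ by the choice of $\tau$. So let $k\ge a$. As $\sigma$ and $\tau$ share $v$, the subtree $\sigma\cup\tau\cup\{u\}$ has at most $k+a$ nodes. Safety at $u$ therefore gives
\[
y(H(\sigma))\le\psi(k+1)\qquad\text{and}\qquad y\bigl(H(\sigma)\setminus H(\tau)\bigr)\le\psi(k+a)-\psi(a).
\]
On $[k,\infty)$ the slope of $\psi$ is at most $\psi'(a)=(1-1/r)\psi(a)/a$. It follows that
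\[
\tilde y(H(\sigma))=(1-\theta)\,y(H(\sigma))+\theta\, y\bigl(H(\sigma)\setminus H(\tau)\bigr)
\le\psi(k)+\Bigl(\frac{1-\theta}{a}-\frac{\theta}{r}\Bigr)\psi(a)\le\psi(k),
\]
which proves the claim.

We now define functions $y_v$, safe at $v$, from the root downwards. At the root we start from the constant $1$. At any other node $v$ we start from the function of its parent and apply the claim. In both cases we then set the values on $H_v$ to zero, which by safety removes mass at most $\psi(1)=e\beta$, and call the result $y_v$. Let $\delta_v$ be the total decrease made at $v$. Then $\delta_v(X)\le3e\beta r\le9\beta r$ and $\sum_{u\preceq v}\delta_u=1-y_v$, which gives~\eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $q:=q(\cF)$, $r:=1+\log N$ and
\[
\beta:=q^{-1}\log\bigl(12(N+1)^3\bigr),\qquad b:=\lfloor1/(28p)\rfloor,\qquad\kappa:=\eps/112.
\]
Since $\beta r=O(q^{-1}\log^2N)$, we can choose $c$ so that
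\begin{equation}\label{eq:eta}
\eta:=56p\cdot9\beta r\le\kappa/4.
\end{equation}
In particular $p\le1/28$, and so $1/56\le pb\le1/28$.

\smallskip\noindent\emph{Step 1: Duality.}
Consider the finite zero-sum game in which the minimizer picks a map $J:2^X\to\cF$, the maximizer picks $T\subseteq X$, and the payoff is $e^{-\eps p|T|}\E2^{|(T\cap X_p)\setminus J(X_p)|}$. If its value is at most $2$, then an optimal random map $J$, independent of $X_p$, gives the required set $R:=X_p\setminus J(X_p)$. By the minimax theorem it thus suffices to fix a probability distribution $\lambda$ on $2^X$ and to show that $\E f(X_p)\le2$, where
\[
f(W):=\min_{I\in\cF}\sum_T\lambda(T)e^{-\eps p|T|}2^{|(T\cap W)\setminus I|}.
\]

\smallskip\noindent\emph{Step 2: The exposure tree.}
We build a rooted tree. Each node $v$ carries a set $U_v\subseteq X$ of unexposed elements, a set $W_v\subseteq X\setminus U_v$ of chosen elements, and a multiset of \emph{marks} in $X$. At the root $U_v=X$, and there are no chosen elements or marks. Writing $M_v(T)$ for the number of marks in $T$, we set
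\[
w_v(T):=\lambda(T)2^{M_v(T)}e^{-\eps p|T\setminus U_v|}
\qquad\text{and}\qquad
\gamma_v(x):=\sum_{T\ni x}w_v(T).
\]
If $U_v=\emptyset$, then $v$ is a leaf. Otherwise let the \emph{batch} $B_v=\{x_1,\dots,x_s\}$ consist of the $s:=\min\{b,|U_v|\}$ elements of $U_v$ with the largest values of $\gamma_v$. The node $v$ has one child for each pair $(i,z)$ with $0\le i\le s$ and $z\in U_v\cup\{*\}$, obtained as follows.
\begin{itemize}
\item If $i=0$, we remove $B_v$ from $U_v$. If $i\ge1$, we remove $x_1,\dots,x_i$ from $U_v$ and add $x_i$ to $W_v$.
\item If $z\ne*$, we add a mark at $z$.
\end{itemize}
The tree is finite, and each node has at most $(N+1)^2$ children.

The \emph{value} of $v$ is $g(v):=\E f(W_v\cup(X_p\cap U_v))$. The value of the child $(i,z)$ does not depend on $z$, and we call it $g_i$. Conditioning on the first of $x_1,\dots,x_s$ that lies in $X_p$ gives
\begin{equation}\label{eq:doob}
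g(v)=\sum_{i=0}^s\pi_ig_i,\qquad\text{where }\pi_0:=(1-p)^s\ge\tfrac12\text{ and }\pi_i:=p(1-p)^{i-1}\le p\text{ for }i\ge1.
\end{equation}
We \emph{rank} the elements $x_i$ of $B_v$ in order of decreasing $g_i$. A \emph{top segment} at $v$ is a possibly empty initial segment of this ranking. At a leaf the only top segment is $\emptyset$.

\smallskip\noindent\emph{Step 3: Choosing $I$.}
Take a subtree at the root with $k$ nodes, and a top segment at each of its nodes. There are at most $4^k$ plane trees with $k$ nodes, so this can be done in at most $4^k(N+1)^{2k}(N+1)^k$ ways. Put the union of the segments into $\cH$ whenever it has more than $\beta k$ elements. Then
\[
\sum_{H\in\cH}e^{-q|H|}\le\sum_{k\ge1}\bigl(4(N+1)^3e^{-q\beta}\bigr)^k=\sum_{k\ge1}3^{-k}=\frac12.
\]
By (A), some $I\in\cF$ meets every member of $\cH$. We fix this $I$, and let $H_v$ be the longest top segment at $v$ that is disjoint from $I$. For a subtree $\tau$ at the root, the set $H(\tau)$ misses $I$, and so $|H(\tau)|\le\beta|\tau|$. Lemma~\ref{lem:smooth} now supplies functions $\delta_v$ satisfying~\eqref{eq:smooth}.

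\smallskip\noindent\emph{Step 4: A random walk.}
We walk from the root to a leaf, choosing a child $(i,z)$ of the current node $v$ as follows. First draw $i$ from $\pi$. If $i\ge1$ and $x_i\notin H_v$, replace $i$ by the index of the best-ranked element of $B_v\setminus H_v$. This element lies in $I$, and the replacement does not decrease $g_i$. Independently, let $z=x$ with probability $56p\,\delta_v(x)$ for each $x\in U_v$, and let $z=*$ otherwise. A mark is thus placed with probability at most $\eta$. (The marks steer the batches towards the announced points. They are needed because the tree had to be built before $I$ was chosen.)

Let $W$ and $M$ be the chosen set and the marks at the final leaf, and put $D(T):=|(T\cap W)\setminus I|$. By~\eqref{eq:doob} the values along the walk form a submartingale, which ends at $f(W)$. Hence
\begin{equation}\label{eq:sub}
\E f(X_p)\le\E f(W)\le\sum_T\lambda(T)e^{-\eps p|T|}\E2^{D(T)}.
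\end{equation}
Let $Z(T)$ be the sum of $\delta_v(T\cap U_v)$ over the non-leaf nodes $v$ of the walk. We shall show that
\begin{align}
\E\,8^{D(T)}e^{-28pZ(T)}&\le1\qquad\text{for all }T,\label{eq:a}\\
\E\,e^{28pZ(T)}2^{-M(T)}&\le1\qquad\text{for all }T,\label{eq:b}\\
\sum_T\lambda(T)e^{-\eps p|T|}\E2^{M(T)}&\le2.\label{eq:c}
\end{align}
The geometric mean of $8^De^{-28pZ}$, $e^{28pZ}2^{-M}$ and $2^M$ is $2^D$. So by the AM--GM inequality these three bounds show that the right-hand side of~\eqref{eq:sub} is at most $(1+1+2)/3\le2$, as required.

\smallskip\noindent\emph{Step 5: Three supermartingales.}
For~\eqref{eq:a}, let $h_v:=|H_v\cap T|\le b$, and let $Y(T)$ be the sum of $h_v$ over the nodes at which the walk takes $i=0$. An element $x$ is counted at most once in $Y(T)$, since it is exposed in the step that counts it. If this happens at $v$, then $x\in H_v$ and $x\in U_u$ for all $u\preceq v$, so by~\eqref{eq:smooth} it contributes at least $1$ to $Z(T)$. Thus $Y(T)\le Z(T)$. The step at $v$ chooses an element of $T\setminus I$ only if that element lies in $H_v$, which has probability at most $ph_v$. So this step multiplies the running value of $8^{D(T)}e^{-28pY(T)}$ by a factor with conditional expectation at most
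\[
1+7ph_v-\tfrac12\bigl(1-e^{-28ph_v}\bigr)\le1,
\]
where we used $1-e^{-t}\ge t/2$ for $t\in[0,1]$. This proves~\eqref{eq:a}.

For~\eqref{eq:b}, write $d:=\delta_v(T\cap U_v)$. The step at $v$ places a mark in $T$ with probability $56pd$. The corresponding factor therefore has conditional expectation $e^{28pd}(1-28pd)\le1$.

For~\eqref{eq:c}, consider the potential $\Phi_v:=\Gamma_v+\kappa G_v$, where $\Gamma_v:=\sum_Tw_v(T)$ and $G_v:=\max_{x\in U_v}\gamma_v(x)$, with $\max\emptyset:=0$. We split the step at $v$ into the exposure followed by the marking. The exposure increases neither $\Gamma$ nor $G$. Suppose that $i=0$, and let $G'$ be the value of $G$ after the exposure. Then $\Gamma$ decreases by
\[
\sum_Tw_v(T)\bigl(1-e^{-\eps p|T\cap B_v|}\bigr)\ge\frac{\eps p}{2}\gamma_v(B_v)\ge\kappa G'.
\]
For the last inequality, either $B_v=U_v$ and $G'=0$, or else $B_v$ has $b\ge1/(56p)$ elements and each has $\gamma_v(x)\ge G'$. So for $i=0$ the exposure decreases $\Phi$ by at least $\kappa G_v$. A subsequent mark at $z\in U_v$ doubles the weights of the sets containing $z$, whose total is at most $\gamma_v(z)\le G_v$. It therefore increases each of $\Gamma$ and $G$ by at most $G_v$. By~\eqref{eq:eta}, the conditional expected change of $\Phi$ is at most $(-\kappa/2+2\eta)G_v\le0$. At the root $\Phi\le1+\kappa\le2$, and at the final leaf $\Phi=\sum_T\lambda(T)e^{-\eps p|T|}2^{M(T)}$. This proves~\eqref{eq:c}, and with it the lemma.
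\end{proof}

\subsection{Threshold and Robust Threshold: Optimal Gaps}\label{sec:opt}
Theorems~\ref{thm:sqrt} and~\ref{thm:rob} concern only the number of deleted points, and not their location. This allows a simpler exchange argument, which avoids the logarithm lost in Lemma~\ref{lem:smooth}. In this subsection $\cG$ is a non-empty family of proper subsets of $X$, and $q$ is the expectation threshold of the down-set that it generates. We write $a_S:=|X\setminus S|$.

\begin{lemma}\label{lem:dist}
There is a constant $L$ such that, for every such family $\cG$ and all $0<p\le1/2$,
\[
\E\min_{S\in\cG}\frac{|X_p\setminus S|}{pa_S\log(2/q)+\log(2a_S)}\le\frac{Lp}{q}.
\]
\end{lemma}

To deduce Theorem~\ref{thm:sqrt}, let $\cG$ consist of the maximal members of $\cF$, and put $p:=\pc(\cF)$ and $\ell:=\ell(\cF)$. We may assume that $p\le1/2$. With probability $1/2$ all numerators in Lemma~\ref{lem:dist} are at least one, and so
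\[
q\le2L\bigl(p^2\ell\log(2/q)+p\log(2\ell)\bigr).
\]
If the second term is the larger one, then $q\le4Lp\log(2\ell)\le8Lp\sqrt\ell$. Otherwise $q^2\le4Lp^2\ell\cdot q\log(2/q)\le4Lp^2\ell$. In both cases Theorem~\ref{thm:sqrt} follows.

For the upper bound in Theorem~\ref{thm:rob}, let $\cG$ and $p$ be as in the definition of $\pr(\cF)$. Then $X\notin\cG$ and $q(\cF)\le q$. We show that $q=O(p\log(2/p))$, for which we may assume that $p\le\min\{q,1/2\}$. On the event in~\eqref{eq:rob}, each numerator is at least $\max\{1,pa_S/2\}\ge(1+pa_S)/3$. Since $\log(2a_S)\le\log(2/p)+pa_S$, each denominator is at most $2(1+pa_S)\log(2/p)$. Hence $q\le12Lp\log(2/p)$.

For the lower bound in Theorem~\ref{thm:rob} we may assume that $p:=16q(\cF)\le1$. Let $\cH$ be the support of a $\{0,1\}$-valued certificate at density $q(\cF)$. By Chernoff's inequality,
\[
\sum_{H\in\cH}\Pr\bigl(|X_p\cap H|\le p|H|/2\bigr)\le\sum_{H\in\cH}e^{-p|H|/8}\le\sum_{H\in\cH}(1-q(\cF))^{|H|}\le1/2.
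\]
So the complements of the members of $\cH$ satisfy~\eqref{eq:rob}, and $\pr(\cF)\le p$.

It remains to prove Lemma~\ref{lem:dist}. To avoid any dependence on $N$ we need a randomized form of~(A). It rests on the $\eps$-net theorem~\cite{HW,BEHW}, in the following form. There is a constant $C_0$ such that, for every system of ranges of VC-dimension at most $d\ge1$ on a finite probability space and every $\eta\in(0,1)$, some set of at most $C_0(d/\eta)\log(2/\eta)$ points meets all ranges of measure greater than $\eta$.

\begin{lemma}\label{lem:net}
There is a constant $C$ such that, for every such family $\cG$ and every random set $\mathbf H\subseteq X$, some $S\in\cG$ satisfies $\E\bigl[e^{q|\mathbf H|/4}\mathbf 1_{\{\mathbf H\cap S=\emptyset\}}\bigr]\le(2a_S)^C$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $S\in\cG$, writing $a=a_S$, there is $h\in\{0,\dots,a\}$ such that $\mathbf H$ lies in the range $\{H:|H|=h,\ H\cap S=\emptyset\}$ with probability greater than $\eta_{a,h}:=(2a)^{C-1}e^{-qh/4}$.

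For a fixed pair $(a,h)$ these ranges have VC-dimension at most $a$. Indeed, if $H_1,\dots,H_d$ are shattered, then they all lie in one set of size $a$. Moreover, for each $j$ some $S$ meets $H_j$ and misses the others, so $H_j$ has an element that lies in no other $H_i$. Thus $d\le a$.

For each pair $(a,h)$ that occurs, the $\eps$-net theorem gives a family of at most $2C_0a\eta_{a,h}^{-2}$ sets of size $h$ that has a member in each of the corresponding ranges. The union $\cH$ of these families satisfies
\[
\sum_{H\in\cH}e^{-q|H|}\le\sum_{a\ge1}\sum_{h=0}^aC_0(2a)^{3-2C}\le1/2
\]
if $C$ is large. But every $S\in\cG$ misses a member of $\cH$, which contradicts~(A).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Let $f(W)$ be the minimum in the statement, with $W$ in place of $X_p$. Let $\xi_1,\xi_2,\dots$ be independent uniform elements of $X$. We shall show that, for an absolute constant $L'$ and all $m\ge1$,
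\begin{equation}\label{eq:m}
\E f(\{\xi_1,\dots,\xi_m\})\le\frac{L'}{q}\Bigl(\frac{m(m-1)}{pN^2}+\frac mN\Bigr).
\end{equation}
The same bound is trivial for $m=0$. If $m$ is Poisson with mean $-N\log(1-p)\le2pN$, then $\{\xi_1,\dots,\xi_m\}$ has the law of $X_p$. So~\eqref{eq:m} gives the lemma with $L=6L'$.

Fix $m\ge1$ and put $\alpha:=q/16$. For a sequence $\sigma=(x_1,\dots,x_t)$ in $X$ with $t\le m$, set $g(\sigma):=\E f(\{x_1,\dots,x_t,\xi_{t+1},\dots,\xi_m\})$. If $t<m$, we rank the elements $x\in X$ in order of decreasing $g(\sigma,x)$, and let $H(\sigma,h)$ consist of the first $\min\{h,N\}$ of them. For $S\in\cG$, let $h_S(\sigma)$ be the largest $h\in\{0,\dots,N\}$ with $|S\cap H(\sigma,h)|\le\alpha h$. Note that $h_S(\sigma)\le2a_S$.

We first choose $S$. Let $Q$ be the law of $(\xi_1,\dots,\xi_t)$, where $t$ is uniform in $\{0,\dots,m-1\}$. Draw $\sigma$ from $Q$, and independently draw $h\ge0$ with probability $1/((h+1)(h+2))$. Let $\mathbf H$ be a uniformly random subset of $H(\sigma,h)$. Given $\sigma$ and $h=h_S(\sigma)$, and with $j:=|S\cap H(\sigma,h)|\le\alpha h$, the conditional expectation of $e^{q|\mathbf H|/4}\mathbf 1_{\{\mathbf H\cap S=\emptyset\}}$ is
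\[
2^{-j}\Bigl(\frac{1+e^{q/4}}2\Bigr)^{h-j}\ge2^{-\alpha h}e^{2\alpha(1-\alpha)h}\ge e^{\alpha h}.
\]
So Lemma~\ref{lem:net} gives an $S\in\cG$ such that, with $a:=a_S$,
\begin{equation}\label{eq:mgf}
\E_Qe^{\alpha h_S}\le(2a+1)(2a+2)(2a)^C\le(2a)^{C+4}.
\end{equation}

Next we define an exchange map $\varphi_\sigma:X\to X$. If $x\notin S$ has rank $k>h_S(\sigma)$, then more than $\alpha k$ elements of $S$ precede $x$, and we let $\varphi_\sigma(x)$ be the $\lceil\alpha k\rceil$-th of them. All other elements are fixed. The preimage sizes $\rho(x):=|\varphi_\sigma^{-1}(x)|$ are at most $1+\lceil1/\alpha\rceil\le18/q$. Since at most $a$ elements move, we also have $\sum_{x:\rho(x)\ge2}\rho(x)\le2a$. Hence the relative entropy of $\varphi_\sigma(\xi_1)$ with respect to the uniform distribution is
\begin{equation}\label{eq:kl}
\frac1N\sum_x\rho(x)\log\rho(x)\le\frac{2a}{N}\log(18/q).
\end{equation}

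Now generate $\sigma_t=(x_1,\dots,x_t)$ by the rule $x_{t+1}:=\varphi_{\sigma_t}(\xi_{t+1})$, and put $W:=\{x_1,\dots,x_m\}$. An exchange never decreases $g$, so $g(\sigma_t)$ is a submartingale. Therefore
\begin{equation}\label{eq:sub2}
\E f(\{\xi_1,\dots,\xi_m\})\le\E f(W)\le\frac{\E|W\setminus S|}{pa\log(2/q)+\log(2a)}.
\end{equation}
Let $P$ be the law of $\sigma_t$ for uniform $t\in\{0,\dots,m-1\}$. We can have $x_{t+1}\notin S$ only if $\xi_{t+1}$ has rank at most $h_S(\sigma_t)$, and so $\E|W\setminus S|\le(m/N)\E_Ph_S$. By the chain rule, the relative entropy $\mathrm{KL}(P\|Q)$ is at most $m-1$ times the bound in~\eqref{eq:kl}. Jensen's inequality and~\eqref{eq:mgf} then give
\[
\alpha\E_Ph_S\le\mathrm{KL}(P\|Q)+\log\E_Qe^{\alpha h_S}\le\frac{2a(m-1)}{N}\log(18/q)+(C+4)\log(2a).
\]
Inserting this into~\eqref{eq:sub2}, and using $\log(18/q)\le5\log(2/q)$, we obtain~\eqref{eq:m}.
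\end{proof}

\subsection{Concluding Remarks}\label{sec:conclusion}
Two elementary examples justify Remark~\ref{rem:sharp}. For Theorem~\ref{thm:sqrt}, split $X$ into $\ell$ disjoint pairs, and let $\cF$ consist of the sets that contain none of these pairs. Then $\ell(\cF)=\ell$ and $(1-\pc^2)^\ell=1/2$, so $\pc(\cF)\le\ell^{-1/2}$. A uniformly random maximal member of $\cF$ misses $H$ with probability at most $2^{-|H|}$, so (B) gives $\qf(\cF)\ge1/2$.

For Theorems~\ref{thm:main} and~\ref{thm:rob}, let $N$ be large, $s:=\lfloor(\log N)/4\rfloor$ and $M:=\lceil N^{3/2}\rceil$. Choose sets $S_1,\dots,S_M$ independently, each formed by $s$ independent uniform elements of $X$. For a given $H$, Hoeffding's inequality shows that, with probability at least $1-e^{-2N}$, the proportion of these sets that miss $H$ is less than $e^{-s|H|/N}+N^{-1/4}\le2e^{-s|H|/N}$. Fix an outcome in which this holds for all $2^N$ sets $H$, and let $\cF$ be generated by $S_1,\dots,S_M$. By (B) we have $\qf(\cF)=\Omega((\log N)/N)$.

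On the other hand, $X_p$ has at most one element in each $S_j$, except with probability at most $Ms^2p^2$. So~\eqref{eq:rob} holds for $\cG=\{S_1,\dots,S_M\}$ and $p=20/N$, which gives $\pr(\cF)=O(1/N)$. If $R$ is as in the definition of $\pa(\cF)$, then~\eqref{eq:alt} with $T=X$ and Jensen's inequality give $\E|R|\le1+pN/2$. Hence
\[
pN/2-1\le\E|X_p\setminus R|\le\min\{s,\ 1+Ms^3p^2\}.
\]
The first bound forces $Ms^3p^2=o(1)$, and the second then gives $\pa(\cF)=O(1/N)$.

The best exponent of the logarithm in Theorem~\ref{thm:main} thus lies between one and two. In our proof one logarithm pays for describing a step of the exposure, and the other comes from Lemma~\ref{lem:smooth}. We do not know whether the second can be removed. Since our general bounds allow logarithmic gaps, they also do not settle Warnke's problem~\cite{W} of finding the exact order of $q$ and $\qf$ for $F$-free graphs.

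\end{document}
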